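\documentclass[11pt]{amsart}
\usepackage[hmargin=2.5cm,vmargin=2.5cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\CC{\mathbb{C}}
\def\ZZ{\mathbb{Z}}
\def\calJ{\mathcal{J}}
\def\calL{\mathcal{L}}
\def\calS{\mathcal{S}}
\def\scrS{\mathscr{S}}
\def\scrV{\mathscr{V}}
\def\scrW{\mathscr{W}}
\def\wt{\widetilde}
\def\wh{\widehat}
\def\lra{\longrightarrow}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title[A short proof of the LLC for unitary groups]{A Short Proof of the Local Langlands Correspondence for Unitary Groups via Theta Lifts}
\author{Claude}
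\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a shorter proof of the theorem of Chen and Zou, which extends Mok's local Langlands correspondence from quasi-split to arbitrary $p$-adic unitary groups. The splitting character of the Weil representation is chosen so that it does not occur in the $L$-parameter, and the members of a packet are labelled relative to the generic one. The local intertwining relation then comes down to the sign of a Weil index, and no normalizing constant has to be computed.
\end{abstract}

\maketitle

\section{Introduction}
Arthur's endoscopic classification \cite{Ar} contains the local Langlands correspondence (LLC) for quasi-split orthogonal and symplectic groups, and Mok \cite{Mok} carried it over to quasi-split unitary groups. The other unitary groups were treated by trace formula methods in the works of Kaletha--M\'{\i}nguez--Shin--White \cite{KMSW} and M{\oe}glin--Renard \cite{MR}. Chen and Zou \cite{CZ} then showed that, over a $p$-adic field, Vogan's form of the LLC can be deduced from Mok's theorem by theta lifting. They obtained it with ten properties, including the local intertwining relation (LIR). Theirs is the simplest proof known to us.

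The aim of this paper is a simpler proof of their theorem (Theorem \ref{main}), with all ten properties. It rests on three observations.
\begin{itemize}
\item The Weil representation depends on a splitting character $\chi_V$, for which there are infinitely many choices. We choose it \emph{after} the parameter $\phi$, so that it does not occur in $\phi$. The theta lift is then a bijection from the whole Vogan packet of $\phi$ onto one packet of a quasi-split group. The exceptional cases of \cite{CZ} disappear, and even and odd unitary groups are treated by the same argument.
\item We transfer only the \emph{ratio} of the labels of two members of a packet, and take Mok's generic member as base point. Any constant which is the same throughout the packet cancels.
\item It remains to compare two intertwining operators up to an unspecified constant. We do this directly, by one Fourier inversion, on test vectors for which the intertwining integrals are finite sums.
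\end{itemize}
Like \cite{CZ}, we start from Mok's theorem and from general facts on the theta correspondence which are independent of the LLC. These facts are listed in Section \ref{sec.theta}. The hardest input to the proof of the LIR in \cite{CZ} is the explicit comparison of intertwining operators in \cite[Section 8]{GI2}, and we do not use it. Nor do we need the multiplicity estimate for lifts of induced representations, the results on lifts of discrete series and on poles of doubling $\gamma$-factors, or the formula for a change of Whittaker datum. As in \cite{CZ}, endoscopic character identities are not addressed.

Several ideas below come from earlier work. The plan of the proof is that of \cite{CZ}, and our counting argument is a variant of those in \cite[Appendix C]{GI1} and \cite{CZ}. The use of Plancherel measures to identify parameters is found in \cite{GS,GI1}, and we read off labels from intertwining operators as in Atobe's work \cite{At2}. The map $T_s$ of Section \ref{sec.map} is a symmetric form of the map of Ichino \cite{Ic} and Gan--Ichino \cite{GI2}, and Lemma \ref{fourier} corresponds to the central step of their calculation. For other purposes, Ge \cite{Ge} varies the splitting character to make equal rank lifts non-zero, and \cite{CZ2} studies lifts of representations which avoid a critical character.

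Section 2 states the theorem, and Section 3 collects the facts on theta lifts. Parameters and labels are constructed in Section 4. Section 5 contains the calculation in the Weil representation, Section 6 proves the LIR, and Section 7 derives the remaining properties.

\section*{Notation}
Throughout, $E/F$ is a quadratic extension of $p$-adic fields, with conjugation $c$ and quadratic character $\omega_{E/F}$. We write $E^1$ for the norm one group and $|\cdot|$ for the normalized absolute value of $E$, and we fix $\delta\in E^\times$ of trace zero. Additive characters are non-trivial, and $\psi_E=\psi\circ\Tr_{E/F}$. Induction is normalized. The letter $\tau$ denotes an irreducible unitary square-integrable representation of $GL_k(E)$, with parameter $\phi_\tau$ and twists $\tau_s=\tau|\det|^s$.

\section{Local Langlands Correspondence}

\subsection{Hermitian and skew-Hermitian spaces}
Let $\varepsilon=\pm1$. In each dimension $n\geq1$ there are two $\varepsilon$-Hermitian spaces $W_n^+$ and $W_n^-$. The sign of $W$ is $\omega_{E/F}((-1)^{n(n-1)/2}\det W)$, where $\det W$ is first multiplied by $\delta^{-n}$ if $\varepsilon=-1$. Adding a hyperbolic plane preserves the sign, and $U(W_n^+)$ is quasi-split. In dimension $0$ only the sign $+$ occurs.

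\subsection{Langlands parameters and component groups}
Let $\Phi(n)$ be the set of classes of $n$-dimensional conjugate self-dual representations of $WD_E=W_E\times SL_2(\CC)$ of sign $(-1)^{n-1}$. Decompose $\phi\in\Phi(n)$ as $\bigoplus m_i\phi_i$. The group $\calS_\phi$ is the $\ZZ/2\ZZ$-vector space with one basis element $a_i$ for each $\phi_i$ which is conjugate self-dual of sign $(-1)^{n-1}$, and $z_\phi=\sum m_ia_i$ \cite[Section 8]{GGP}. For $a\in\calS_\phi$, let $\phi^a$ be the sum of the $\phi_i$ such that $a_i$ occurs in $a$. The parameter $\phi$ is tempered if $\phi(W_E)$ is bounded. It is square-integrable if every $m_i$ is $1$ and every $\phi_i$ is conjugate self-dual of sign $(-1)^{n-1}$.

\subsection{Whittaker data}
An additive character $\psi$ of $F$ determines a Whittaker datum $\scrW$ of all the groups $U(W_n^+)$ at once, through $\psi$ itself if $\varepsilon=-1$ and through $\psi(\frac12\Tr_{E/F}(\delta\,\cdot\,))$ if $\varepsilon=1$. Every Whittaker datum arises in this way \cite[Section 12]{GGP}.

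\subsection{Local factors}\label{sec.factors}
For $\pi\in\Irr U(W)$ and a character $\chi$ of $E^\times$, let $\gamma(s,\pi,\chi,\psi)$ be the doubling $\gamma$-factor \cite{LR}, normalized as in \cite[Section 10]{GI1}. The Plancherel measure is defined by
\[
M_{Q|\overline Q}\circ M_{\overline Q|Q}=\mu_\psi(\tau_s\boxtimes\pi)^{-1}
\]
on $\Ind_Q(\tau_s\boxtimes\pi)$, with the Haar measures of \cite[Appendix B]{GI1}. Changing $\psi$ multiplies it by a positive constant. We use two standard facts.

First, $\mu_\psi(\tau_s\boxtimes\pi)$ has no pole at $s=0$ if $\pi$ is tempered. Indeed, on the imaginary axis its inverse is $M_{\overline Q|Q}^*M_{\overline Q|Q}$, and a section supported in the open cell shows that this does not tend to $0$.

Second, both factors are multiplicative \cite[Section 10.2 and Appendix B.5]{GI1}. Thus, if formulas (3) and (4) below hold for $(\pi_0,\phi_0)$, then they hold for every irreducible subquotient of $\Ind(\tau_s\boxtimes\pi_0)$ and the parameter $\phi_\tau|\cdot|^s\oplus\phi_0\oplus(\phi_\tau^c)^\vee|\cdot|^{-s}$.

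\subsection{Main Theorem}
\begin{theorem}\label{main}
There is a canonical finite-to-one surjection
\[
\calL:\Irr U(W_n^+)\sqcup\Irr U(W_n^-)\lra\Phi(n),
\]
and, for each Whittaker datum $\scrW$, a bijection $\calJ_\scrW$ from each fibre $\Pi_\phi=\calL^{-1}(\phi)$ onto $\wh{\calS_\phi}$. Writing $\pi=\pi(\phi,\eta)$ when $\calL(\pi)=\phi$ and $\calJ_\scrW(\pi)=\eta$, we have the following.
\begin{enumerate}
\item $\pi$ is square-integrable if and only if $\phi$ is.
\item $\pi$ is tempered if and only if $\phi$ is.
\item $\gamma(s,\pi,\chi,\psi)=\gamma(s,\phi\chi,\psi_E)$ for all characters $\chi$ of $E^\times$.
\item For all $\tau$, with $As^\pm$ the Asai representations,
\begin{align*}
\mu_\psi(\tau_s\boxtimes\pi)={}&\gamma(s,\phi_\tau\otimes\phi^\vee,\psi_E)\,\gamma(-s,\phi_\tau^\vee\otimes\phi,\psi_E^{-1})\\
&\times\gamma(2s,As^{(-1)^n}\circ\phi_\tau,\psi)\,\gamma(-2s,As^{(-1)^n}\circ\phi_\tau^\vee,\psi^{-1}).
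\end{align*}
\item $\pi$ is a representation of $U(W_n^\epsilon)$ if and only if $\eta(z_\phi)=\epsilon$.
\item If $\phi$ is tempered, then $\pi(\phi,1)$ is the only $\scrW$-generic representation of $U(W_n^+)$ in $\Pi_\phi$.
\item {\bf (LIR)} Let $\phi=\phi_\tau\oplus\phi_0\oplus(\phi_\tau^c)^\vee$ with $\phi_0$ tempered, and let $\pi_0=\pi(\phi_0,\eta_0)$ be a representation of $U(W_{n-2k}^\epsilon)$. Then
\[
\Ind^{U(W_n^\epsilon)}(\tau\boxtimes\pi_0)=\bigoplus_{\eta|_{\calS_{\phi_0}}=\eta_0}\pi(\phi,\eta).
\]
If $\phi_\tau$ is conjugate self-dual, the operator $R(w,\tau\boxtimes\pi_0)$ of Section \ref{sec.IO} is well defined. It acts on $\pi(\phi,\eta)$ by $\epsilon^k\eta(a_\tau)$ if $\phi_\tau$ has sign $(-1)^{n-1}$, and by $\epsilon^k$ otherwise. Here $a_\tau$ is the basis element attached to $\phi_\tau$.
\item Let $\phi=\phi_1\oplus\phi_0\oplus(\phi_1^c)^\vee$, where $\phi_0$ is tempered and $\phi_1=\bigoplus_{i=1}^r\phi_{\tau_i}|\cdot|^{s_i}$ with $s_1\geq\dots\geq s_r>0$, so that $\calS_\phi=\calS_{\phi_0}$. Then $\pi(\phi,\eta)$ is the Langlands quotient of
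\[
\Ind\big(\tau_1|\det|^{s_1}\boxtimes\dots\boxtimes\tau_r|\det|^{s_r}\boxtimes\pi(\phi_0,\eta)\big).
\]
\item For a character $\chi$ of $E^1$, we have $\pi\otimes(\chi\circ\det)=\pi(\phi\wt\chi,\eta)$, where $\wt\chi(x)=\chi(x/x^c)$.
\item $\pi^\vee=\pi(\phi^\vee,\eta\nu)$, where $\nu(a)=\omega_{E/F}(-1)^{\dim\phi^a}$ for even $n$, and $\nu=1$ for odd $n$.
\end{enumerate}
\end{theorem}

Our starting point is the quasi-split case, in the same form as in \cite{CZ}. It is due to Mok \cite{Mok}, with complements by others. See in particular \cite{At1} for (6) and (7), \cite{Ka} for (10), and \cite{AGIKMS} for the results on which Mok's work depends.

\begin{theorem}[Mok]\label{mok}
For all $n$ and $\varepsilon$, Theorem \ref{main} holds if $\Irr U(W_n^-)$ is omitted and $\wh{\calS_\phi}$ is replaced by the group of characters trivial on $z_\phi$.
\end{theorem}

We write $\calL^+$, $\calJ^+$ and $\Pi_\phi^+$ for the maps and packets in this theorem. For tempered $\phi$, let $\pi_\phi\in\Pi_\phi^+$ be the $\scrW$-generic member, so that $\calJ^+(\pi_\phi)=1$.

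\section{Theta correspondence}\label{sec.theta}

\subsection{Weil representations}
Let $W$ be $\varepsilon$-Hermitian of dimension $n$, and let $V$ be $(-\varepsilon)$-Hermitian of dimension $m$. Give $V\otimes W$ the symplectic form $\langle\,,\rangle=\Tr_{E/F}(\langle\,,\rangle_V\langle\,,\rangle_W)$. A \emph{datum} $(\psi',\chi_V,\chi_W)$ consists of an additive character of $F$ and characters of $E^\times$ with $\chi_V|_{F^\times}=\omega_{E/F}^m$ and $\chi_W|_{F^\times}=\omega_{E/F}^n$. It determines a Weil representation $\omega=\omega_{V,W}$ of $U(V)\times U(W)$. We keep the same datum along Witt towers, and $\psi'$ need not be related to $\scrW$. Kudla's splittings have the following properties \cite{Ku,HKS}, \cite[Sections 3--5]{GI1}.
\begin{itemize}
\item[(W1)] Replacing $\chi_V$ by $\chi_V\wt\chi$ twists $\omega$ by the character $\chi\circ\det$ of $U(W)$.
\item[(W2)] The complex conjugate of $\omega$ belongs to the datum $(\psi'^{-1},\chi_V^{-1},\chi_W^{-1})$.
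\item[(W3)] The element $(-1_V,-1_W)$ acts by the sign $(\chi_V^{-n}\chi_W^m)(\delta)$.
\end{itemize}

\subsection{Local theta correspondence}
We say that $\sigma\in\Irr U(V)$ and $\pi\in\Irr U(W)$ \emph{correspond}, or that $\pi$ \emph{lifts} to $V$ with lift $\sigma$, if $\Hom(\omega,\sigma\boxtimes\pi)\neq0$. The following facts also hold with $V$ and $W$ interchanged.
\begin{itemize}
\item[(T1)] (Howe duality \cite{Wa1,GT}.) For given $V$, a representation $\pi$ corresponds to at most one $\sigma$, and $\dim\Hom(\omega,\sigma\boxtimes\pi)\leq1$.
\item[(T2)] (Persistence and conservation \cite{MVW,SZ}.) There are integers $m^\pm\equiv n+1\pmod 2$, with $m^++m^-=2n+2$, such that for $m\equiv n+1\pmod 2$ the representation $\pi$ lifts to $V_m^\pm$ if and only if $m\geq m^\pm$. In particular $\pi$ lifts to exactly one of $V_{n+1}^\pm$ and $V_{n-1}^\mp$, and never to both $V_{n-1}^+$ and $V_{n-1}^-$.
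\item[(T3)] (\cite[Proposition C.4]{GI1}, \cite[Section 5]{AG}.) If $m=n+1$ and $\sigma,\pi$ correspond, then $\sigma$ is tempered if and only if $\pi$ is.
\item[(T4)] (\cite[Theorems 11.5 and 12.1]{GI1}.) If $m=n+1$, $\psi'=\psi$, and $\sigma,\pi$ correspond, then
\begin{align*}
\gamma(s,\sigma,\chi\chi_W^{-1},\psi)&=\gamma(s,\pi,\chi\chi_V^{-1},\psi)\,\gamma(s,\chi,\psi_E),\\
\mu_\psi(\tau_s\chi_W\boxtimes\sigma)&=\mu_\psi(\tau_s\chi_V\boxtimes\pi)\,\gamma(s,\phi_\tau,\psi_E)\,\gamma(-s,\phi_\tau^\vee,\psi_E^{-1}).
\end{align*}
\end{itemize}

\section{Constructions}
Until Section \ref{sec.nontemp}, all irreducible representations of unitary groups and all parameters are tempered. For $\phi\in\Phi(n)$, put
\[
\theta(\phi)=\phi\chi_V^{-1}\chi_W\oplus\chi_W\in\Phi(n+1).
\]

\subsection{Construction of $\calL$}
\begin{proposition}\label{param}
For each $\pi\in\Irr U(W_n^\pm)$ there is a unique $\phi=\calL(\pi)$ satisfying (3) and (4). It is independent of $\psi$, and it equals $\calL^+(\pi)$ for the sign $+$. If $\pi$ corresponds to $\sigma\in\Irr U(V_{n+1}^\pm)$ for some datum, then $\calL(\sigma)=\theta(\calL(\pi))$.
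\end{proposition}
\begin{proof}
Fix $\psi=\psi'$, and say that $\phi$ \emph{fits} $\pi$ if (3) and (4) hold. The product of the first two factors in (4) vanishes at $s=0$ to order $2\dim\Hom(\phi_\tau,\phi)$, and the other two do not involve $\phi$. Hence at most one $\phi$ fits $\pi$. It is determined by orders of vanishing, which do not depend on $\psi$.

Suppose that $\pi$ corresponds to $\sigma\in\Irr U(V_{n+1}^\pm)$. We have
\[
As^{(-1)^n}\circ(\phi_\tau\chi_V)=As^-\circ\phi_\tau=As^{(-1)^{n+1}}\circ(\phi_\tau\chi_W).
\]
So, by (T4), $\phi$ fits $\pi$ if and only if $\theta(\phi)$ fits $\sigma$. Now take $\tau$ in (T4) to be the trivial character of $E^\times$. As $\mu_\psi(\chi_V|\cdot|^s\boxtimes\pi)$ has no pole at $0$, the function $\mu_\psi(\chi_W|\cdot|^s\boxtimes\sigma)$ vanishes there. Its Asai factors are $\gamma$-factors of $\omega_{E/F}$, which are finite and non-zero at $0$. Therefore any parameter fitting $\sigma$ contains $\chi_W$, and so has the form $\theta(\phi)$. We conclude that some parameter fits $\pi$ if and only if some parameter fits $\sigma$.

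Existence follows by induction on $n$, for both values of $\varepsilon$ together. By (T2), $\pi$ lifts to $V_{n+1}^+$ or to $V_{n-1}^-$. Theorem \ref{mok} applies to the lift in the first case, and the induction hypothesis applies in the second.
\end{proof}

Put $\Pi_\phi=\calL^{-1}(\phi)$. Its members on $U(W_n^+)$ form Mok's packet $\Pi_\phi^+$.

\subsection{Lifting a packet}
Call a datum \emph{good} for $\phi$ if $\chi_V\not\subset\phi$. Good data exist, since $\chi_V$ can be multiplied by any character of the infinite compact group $E^\times/F^\times$.

\begin{proposition}\label{bij}
For a good datum, the lift to $V_{n+1}^+$ is a bijection $\theta:\Pi_\phi\to\Pi_{\theta(\phi)}^+$.
\end{proposition}
\begin{proof}
If $\pi\in\Pi_\phi$ lifted to $V_{n-1}^\pm$, then Proposition \ref{param}, with $V$ and $W$ interchanged, would give $\chi_V\subset\phi$. So by (T2) it has lifts $\theta^\pm(\pi)$ to both spaces $V_{n+1}^\pm$, and these have parameter $\theta(\phi)$. No representation of $U(V_{n+1}^\pm)$ lifts to both $W_n^+$ and $W_n^-$. Together with (T1), this shows that $\theta=\theta^+$ is injective.

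Put $\phi'=\phi\oplus2\chi_V$. For $\pi\in\Pi_\phi^+$, both $\theta^\pm(\pi)$ lift to $W_n^+$, hence to $W_{n+2}^+$. This gives $2|\Pi_\phi^+|$ members of $\Pi_{\phi'}^+$, which are distinct by (T1) and (T2) as above. Since $\calS_{\phi'}=\calS_\phi\times\ZZ/2\ZZ$ and $z_{\phi'}=z_\phi$, they exhaust $\Pi_{\phi'}^+$ by Theorem \ref{mok}.

Let $\sigma\in\Pi_{\theta(\phi)}^+$. If $\sigma$ lifts to $W_n^-$, then it lies in the image of $\theta$. Otherwise it lifts to some $\pi'\in\Pi_{\phi'}^+$, and $\pi'$ corresponds to one of the $\theta^\pm(\pi)$. The sign is $+$, because $\pi'$ cannot lift to both $V_{n+1}^+$ and $V_{n+1}^-$. Hence $\sigma=\theta(\pi)$ by (T1).
\end{proof}

\subsection{Construction of $\calJ_\scrW$}
Fix once and for all an additive character to normalize Mok's labels and the intertwining operators in the tower $V^+$. For a good datum, twisting by $\chi_V^{-1}\chi_W$ embeds $\calS_\phi$ in $\calS_{\theta(\phi)}$, and
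\begin{equation}\label{Sphi}
\calS_{\theta(\phi)}=\calS_\phi\times\langle z_{\theta(\phi)}\rangle.
\end{equation}
By Proposition \ref{bij}, the map $j(\pi)=\calJ^+(\theta(\pi))|_{\calS_\phi}$ is thus a bijection $\Pi_\phi\to\wh{\calS_\phi}$. We define
\begin{equation}\label{defJ}
\calJ_\scrW(\pi)=j(\pi)\,j(\pi_\phi)^{-1}.
\end{equation}
This is again a bijection. Corollary \ref{canon} will show that it does not depend on the choices made.

\section{Preparations for the local intertwining relation}

\subsection{Parabolic subgroups}
Write $W=W_n^\epsilon=Y\oplus W_0\oplus Y^*$, where $Y$ and $Y^*$ are isotropic with dual bases $(w_i)$ and $(w_i^*)$, and $\dim W_0=n_0=n-2k$. The stabilizer $Q$ of $Y$ has Levi factor $\{m_Q(q)g_0\}\simeq GL(Y)\times U(W_0)$. Its unipotent radical $U_Q$ consists of the elements
\[
u_Q(b,t)=\begin{pmatrix}1&b&t-\frac12bb^*\\&1&-b^*\\&&1\end{pmatrix},\qquad b\in\Hom(W_0,Y),\quad t=-t^*\in\Hom(Y^*,Y),
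\]
where $*$ denotes the adjoint. Let $w_Q$ be trivial on $W_0$ and send $w_i^*\mapsto-w_i$, $w_i\mapsto-\varepsilon w_i^*$.

We use the Haar measure $db\,dt$ of \cite[Section 7.2]{GI2}. Here $db$ comes from the self-dual measure on $W_0^k$ through $b\mapsto(b^*w_i^*)_i$, and $dt$ does not depend on $W_0$.

For $V=V_m^+=X\oplus V_0\oplus X^*$, with $m=n+1$ and $\dim V_0=m_0=n_0+1$, define $(v_i)$, $(v_i^*)$, $P$, $m_P$, $u_P$ and $w_P$ in the same way.

\subsection{Intertwining operators}\label{sec.IO}
Let $\phi_\tau$ be conjugate self-dual, and let $\pi_0\in\Irr U(W_0)$ have parameter $\phi_0$. The operator in (7) is the one of \cite[Section 7.3]{GI2}. Put
\[
\wt w=w_Q\,m_Q\big((-1)^{[n/2]}\kappa J\big)\,(-1_{W_0})^k.
\]
Here $J$ is antidiagonal with entries $1,-1,1,\dots$ read from the lower left corner, and $\kappa=-\delta,1,-1,-\delta$ for $((-1)^n,\varepsilon)=(1,1),(1,-1),(-1,1),(-1,-1)$ respectively. With $\lambda(E/F,\psi)$ the Langlands constant, put
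\[
r(s)=\lambda(E/F,\psi)^{k(k-(-1)^n)/2}\,\gamma(s,\phi_\tau\otimes\phi_0^\vee,\psi_E)^{-1}\,\gamma(2s,As^{(-1)^n}\circ\phi_\tau,\psi)^{-1}.
\]
Let $\mathcal A$ be the isomorphism from the $\wt w$-twist of $\tau$ to $\tau$ which preserves the standard $\psi_E$-Whittaker functional. The meromorphic continuation of
\[
R_Q(s)\varPhi(g)=|\kappa|^{k(n_0+k)/2}\,r(s)^{-1}(\mathcal A\otimes1)\int_{U_Q}\varPhi(\wt w^{-1}ug)\,du
\]
maps $\Ind_Q(\tau_s\boxtimes\pi_0)$ to $\Ind_Q(\tau_{-s}\boxtimes\pi_0)$, and $R(w,\tau\boxtimes\pi_0)=R_Q(0)$. Holomorphy at $0$ is part of Theorem \ref{mok} when $\epsilon=+$, and will be proved below in general.

Only the following consequence of the definition is needed. If $\varPhi$ is supported in the open cell $Qw_Q^{-1}U_Q$, then
\begin{equation}\label{Rshape}
R_Q(s)\varPhi(1)=\pi_0(-1)^k\,(D_Q(s)\otimes1)\int_{U_Q}\varPhi(w_Q^{-1}u)\,du.
\end{equation}
The integrand has compact support, and $D_Q(s)$ is a non-zero meromorphic function times an invertible operator on the space of $\tau$. \emph{The operator $D_Q(s)$ is the same for all $\pi_0\in\Pi_{\phi_0}$, of either sign.} The analogous formula holds for $P$.

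\subsection{Mixed models}
Realize $\omega_0=\omega_{V_0,W_0}$ on a space $\scrS_0$, and let $\rho_0(v)$, for $v\in V_0\otimes W_0$, be the Heisenberg operators. We use the variables
\[
a\in X\otimes Y^*,\quad a'\in X^*\otimes Y,\quad x\in V_0\otimes Y^*,\quad y\in X^*\otimes W_0,\quad e\in X^*\otimes Y^*,
\]
with self-dual measures for $\psi'$. The bases turn $a$, $a'$ and $e$ into $k\times k$ matrices. Let $\Omega$ be the set of invertible $e$.

The representation $\omega$ acts on the space $\scrS$ of $\scrS_0$-valued Schwartz functions $\varphi(z,y)$, where $z=a+x+e\in V\otimes Y^*$. We recall the standard formulas \cite[Section 7.4]{GI2}. For $h\in U(V)$ one has $(\omega(h)\varphi)(z,\cdot)=\omega_{V,W_0}(h)\varphi(h^{-1}z,\cdot)$. In particular, for $u=u_P(b,t)$,
\begin{align}
(\omega(u)\varphi)(z,y)&=\psi'\big(\tfrac12\langle ty,y\rangle\big)\,\rho_0(b^*y)\,\varphi(u^{-1}z,y),\label{M1}\\
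(\omega(w_P^{-1})\varphi)(z,0)&=\gamma_W^k\int\varphi(w_Pz,y)\,dy.\label{M2}
\end{align}
The Weil index $\gamma_W$ is $\omega_{E/F}$ of the determinant of $W$ (corrected by $\delta^{-n}$ if $\varepsilon=-1$), times a factor independent of the sign of $W$. Thus
\begin{equation}\label{sign}
\gamma_{W_n^\epsilon}=\epsilon\,\gamma_{W_n^+}.
\end{equation}
Put $f_\varphi(a)=\varphi(a,0)$. The map $\varphi\mapsto f_\varphi$ is invariant under $U_P\times U_Q$, and for $\varphi'=\omega(m_P(p)h_0,m_Q(q)g_0)\varphi$ we have, in matrix notation,
\begin{equation}\label{M3}
f_{\varphi'}(a)=\chi_W(\det p)|\det p|^{n_0/2}\,\chi_V(\det q)|\det q|^{m/2}\,\omega_0(h_0,g_0)f_\varphi(p^{-1}aq^c).
\end{equation}

Interchanging $V$ and $W$ gives a second model, on functions of $(a'+y+e,x)$. The two are related by the partial Fourier transform
\[
\wh\varphi(a'+y+e,x)=\int\varphi(a+x+e,y)\,\psi'(\langle a,a'\rangle)\,da,
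\]
since this transform intertwines the actions of the Heisenberg group. So the analogues of \eqref{M1} and \eqref{M2} for $U(W)$ hold for $\wh\varphi$.

Call $\varphi$ a \emph{test vector} if it is supported where $e\in\Omega$. This is the same condition for $\varphi$ and for $\wh\varphi$. For $e\in\Omega$, put
\[
A_\varphi(e)=\int_{U_P}\!\int(\omega(u)\varphi)(e,y)\,dy\,du,\qquad
B_\varphi(e)=\int_{U_Q}\!\int\wh{\omega(u')\varphi}(e,x)\,dx\,du'.
\]
For $u=u_P(b,t)$ we have
\begin{equation}\label{orbit}
u^{-1}e=-\big(t+\tfrac12bb^*\big)e+b^*e+e.
\end{equation}
Hence $(u,e)\mapsto u^{-1}e$ is a closed embedding of $U_P\times\Omega$ into $\{z:e\in\Omega\}$. The same holds for $U_Q$, so both integrands above have compact support.

\begin{lemma}\label{fourier}
We have $B_\varphi(e)=d(e)A_\varphi(e)$, where $d$ is a positive locally constant function on $\Omega$ which does not depend on $\varphi$ or on $\epsilon$.
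\end{lemma}
\begin{proof}
Write $u=u_P(b,t)$ and $u'=u_Q(b',t')$. Substitute $y=b'^*e$ in $A_\varphi$ and $x=b^*e$ in $B_\varphi$. The Jacobians are constants times powers of $|\det e|$. They do not depend on $\epsilon$, because self-dual measures on $W_0^k$ are used on both sides.

Fix $b$ and $b'$, and put
\[
\alpha=\tfrac12bb^*e,\qquad\beta=\tfrac12b'b'^*e,\qquad G(a)=\rho_0(b^*b'^*e)\,\varphi(a+b^*e+e,\,b'^*e).
\]
Taking adjoints gives $\frac12\langle ty,y\rangle=\langle te,\beta\rangle$ and $\frac12\langle t'x,x\rangle=\langle t'e,\alpha\rangle$. By \eqref{M1} and \eqref{orbit}, the remaining integrals in $A_\varphi$ and $B_\varphi$ are
\begin{equation}\label{two}
\int\psi'(\langle te,\beta\rangle)\,G(-te-\alpha)\,dt\qquad\text{and}\qquad\int\psi'(\langle t'e,\alpha\rangle)\,\wh G(-t'e-\beta)\,dt'.
\end{equation}
Since the form is alternating, $4\langle\alpha,\beta\rangle=\langle b^*b'^*e,b^*b'^*e\rangle=0$. Also $\langle te,t'e\rangle$ equals both $-\langle tt'e,e\rangle$ and $-\langle e,tt'e\rangle$, so it is $0$. The subspaces $\{te\}\subset X\otimes Y^*$ and $\{t'e\}\subset X^*\otimes Y$ have half the dimension of the ambient spaces, so each is the annihilator of the other.

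Fourier inversion now turns the second integral in \eqref{two} into the integral of $G(a)\psi'(-\langle a,\beta\rangle)$ over $a=-te-\alpha$. This is the first integral, up to a Jacobian which does not involve $W_0$, $b$ or $b'$.
\end{proof}

\subsection{An equivariant map}\label{sec.map}
Let $\phi=\phi_\tau\oplus\phi_0\oplus(\phi_\tau^c)^\vee$, with $\tau$ not necessarily conjugate self-dual, and take a good datum for $\phi$. Let $\pi_0\in\Pi_{\phi_0}$ be a representation of $U(W_0)$. Put $\sigma_0=\theta(\pi_0)$, and choose an equivariant surjection $\pr:\omega_0\to\sigma_0\boxtimes\pi_0$. Set
\[
\xi=(\tau^c)^\vee\chi_V^{-1},\qquad\tau'=\xi\chi_W,\qquad I_P(s)=\Ind_P(\tau'_s\boxtimes\sigma_0),\qquad I_Q(s)=\Ind_Q(\tau_s\boxtimes\pi_0).
\]
Realize $\tau'$ on the space $\scrV$ of $\xi$, and $\tau=(\xi^c)^\vee\chi_V$ on $\scrV^\vee$.

Choose the matrix coordinates of $a'$ so that $\langle a,a'\rangle=\Tr_{E/F}\operatorname{tr}(aa')$. Consider the Godement--Jacquet integrals over $GL_k(E)$, with values in $\scrV\otimes\scrV^\vee$:
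\[
Z_s(f)=\int f(a)\,\xi(a)\,|\det a|^{\frac{k+1}2-s}\,d^\times a,\qquad
\wh Z_s(f')=\int f'(a')\,\xi(a')^{-1}|\det a'|^{\frac{k-1}2+s}\,d^\times a'.
\]
By \cite{GJ}, the first is holomorphic for $\operatorname{Re}s<1$, and after meromorphic continuation
\begin{equation}\label{FE}
\wh Z_s(\wh f\,)=\gamma(1-s,\phi_\xi,\psi'_E)\,Z_s(f).
\end{equation}
As the datum is good, $\xi$ is not the trivial character of $E^\times$. So \emph{this $\gamma$-factor is finite and non-zero at $s=0$}. From now on $s$ lies in a small neighbourhood of $0$. Define
\[
T_s\varphi(h,g)=Z_s\big(\pr f_{\omega(h,g)\varphi}\big),\qquad h\in U(V),\ g\in U(W).
\]
By \eqref{M3}, $m_P(p)$ acts through $\tau'(p)|\det p|^{(m_0+k)/2-s}$ and $m_Q(q)$ through $\tau(q)|\det q|^{(n_0+k)/2+s}$. Hence we obtain a holomorphic family of equivariant maps
\[
T_s:\omega\lra I_P(-s)\otimes I_Q(s).
\]

\begin{lemma}\label{nondeg}
\begin{enumerate}
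\item[(a)] For a test vector $\varphi$, the sections $T_s\varphi(\cdot,1)$ and $T_s\varphi(1,\cdot)$ are supported in the open cells, and
\begin{align*}
\int_{U_P}T_s\varphi(w_P^{-1}u,1)\,du&=\gamma_W^k\,Z_s\big(a\mapsto\pr A_\varphi(w_Pa)\big),\\
\int_{U_Q}T_s\varphi(1,w_Q^{-1}u')\,du'&=\gamma_V^k\,\gamma(1-s,\phi_\xi,\psi'_E)^{-1}\,\wh Z_s\big(a'\mapsto\pr B_\varphi(w_Qa')\big).
\end{align*}
Moreover, $\pr A_\varphi$ runs over all of $C_c^\infty(\Omega)\otimes(\sigma_0\boxtimes\pi_0)$.
\item[(b)] If $I'\subset I_P(0)$ and $I''\subset I_Q(0)$ are subrepresentations and $T_0(\omega)\subset I'\otimes I''$, then $I'=I_P(0)$ and $I''=I_Q(0)$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $f_{\omega(h)\varphi}(a)\neq0$, then the $e$-component of $h^{-1}a$ is invertible. This forces $a$ to be invertible and $h$ to lie in the open cell. On that cell, \eqref{M2} gives
\[
T_s\varphi(w_P^{-1}u,1)=\gamma_W^k\,Z_s\big(a\mapsto F_\varphi(u,w_Pa)\big),\qquad F_\varphi(u,e)=\pr\int(\omega(u)\varphi)(e,y)\,dy.
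\]
Because $(u,e)\mapsto u^{-1}e$ is a closed embedding, $F_\varphi$ runs over all of $C_c^\infty(U_P\times\Omega)\otimes(\sigma_0\boxtimes\pi_0)$. Integration over $u$ proves the assertions of (a) which concern $P$.

The representation $\xi$ is irreducible, so $Z_0$ maps $C_c^\infty(GL_k(E))$ onto $\scrV\otimes\scrV^\vee$. Therefore every tensor product of a section in $I_P(0)$ supported in the open cell with a vector of $\tau\boxtimes\pi_0$ has the form $T_0\varphi(\cdot,1)$. Such sections generate $I_P(0)$, whence $I'=I_P(0)$.

By \eqref{FE}, the map $T_s$ is also given by $\gamma(1-s,\phi_\xi,\psi'_E)^{-1}\wh Z_s$ in the second model. The same argument there proves the assertions which concern $Q$.
\end{proof}

\section{Local intertwining relation}
We keep the setting of Section \ref{sec.map}. Note that $\theta(\phi)=\phi_{\tau'}\oplus\theta(\phi_0)\oplus(\phi_{\tau'}^c)^\vee$.

\subsection{$L$-parameters and reducibilities}
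\begin{proposition}\label{constituents}
The representation $I_Q(0)$ is multiplicity free, its constituents lie in $\Pi_\phi$, and $\theta$ maps them bijectively onto the constituents of $I_P(0)$.
\end{proposition}
\begin{proof}
By Theorem \ref{mok}, $I_P(0)=\bigoplus\sigma_i$ with distinct $\sigma_i\in\Pi^+_{\theta(\phi)}$. The representation $I_Q(0)$ is unitary, hence semisimple. Each component $\omega\to\sigma_i\otimes I_Q(0)$ of $T_0$ is non-zero by Lemma \ref{nondeg}(b). By (T1), its image is $\sigma_i\otimes\pi_i$ for an irreducible $\pi_i\subset I_Q(0)$, and the $\pi_i$ are pairwise inequivalent. They span $I_Q(0)$ by Lemma \ref{nondeg}(b), and they lie in $\Pi_\phi$ by Proposition \ref{param}.
\end{proof}

\subsection{Actions of intertwining operators}
Suppose that $\phi_\tau$ is conjugate self-dual. Then so is $\phi_{\tau'}=\phi_\tau\chi_V^{-1}\chi_W$, and we have operators $R_P(s):I_P(s)\to I_P(-s)$ and $R_Q(s):I_Q(s)\to I_Q(-s)$.

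\begin{proposition}\label{action}
The operator $R_Q(s)$ is holomorphic at $0$. There is a constant $C\neq0$, the same for all $\pi_0\in\Pi_{\phi_0}$ of either sign $\epsilon$, such that
\[
R_Q(0)|_\pi=\epsilon^k\,C\cdot R_P(0)|_{\theta(\pi)}
\]
as scalars, for every constituent $\pi$ of $I_Q(0)$.
\end{proposition}
\begin{proof}
Let $s\neq0$ be small and purely imaginary. Then $\tau'_{\pm s}$ is not conjugate self-dual, so $I_P(\pm s)$ is irreducible by Theorem \ref{mok}. By Proposition \ref{constituents} applied to $\tau_{-s}$, so is $I_Q(-s)$. Therefore, by (T1), the two maps
\[
(R_P(s)\otimes1)\,T_{-s},\quad(1\otimes R_Q(s))\,T_s\ :\ \omega\lra I_P(-s)\otimes I_Q(-s)
\]
lie in a space of dimension at most one.

Apply them to a test vector $\varphi$ and evaluate at $(1,1)$. By \eqref{Rshape}, \eqref{sign}, and Lemmas \ref{fourier} and \ref{nondeg}(a), the two values are
\[
\epsilon^k\,\sigma_0(-1)^k\,(\Xi_s\otimes1)(\pr A_\varphi)\qquad\text{and}\qquad\pi_0(-1)^k\,(\Xi'_s\otimes1)(\pr A_\varphi),
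\]
where the linear maps $\Xi_s,\Xi_s':C_c^\infty(\Omega)\to\scrV\otimes\scrV^\vee$ are given by
\begin{align*}
\Xi_s(f)&=\gamma_{W_n^+}^k\,D_P(s)\,Z_{-s}(f\circ w_P),\\
\Xi'_s(f)&=\gamma_V^k\,\gamma(1-s,\phi_\xi,\psi'_E)^{-1}\,D_Q(s)\,\wh Z_s\big((d\cdot f)\circ w_Q\big).
\end{align*}
These maps are non-zero, meromorphic in $s$, and independent of $\pi_0$ and $\epsilon$. Since $\pr A_\varphi$ is arbitrary, they are proportional. The sign $\sigma_0(-1)\pi_0(-1)$ is also independent of $\pi_0$ and $\epsilon$, by (W3). So there is one meromorphic function $C(s)$ such that, for all $\pi_0\in\Pi_{\phi_0}$,
\begin{equation}\label{key}
(1\otimes R_Q(s))\,T_s=\epsilon^k\,C(s)\,(R_P(s)\otimes1)\,T_{-s}.
\end{equation}
By analytic continuation this holds for all $s$ near $0$.

First take $\pi_0=\pi_{\phi_0}$. By Theorem \ref{mok}, both operators are holomorphic and invertible at $0$. As $T_0\neq0$, it follows that $C=C(0)$ is finite and non-zero.

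Now let $\pi_0$ be arbitrary. The right side of \eqref{key} is holomorphic at $0$. If $R_Q(s)$ had a pole there with leading coefficient $R'\neq0$, we would get $T_0(\omega)\subset I_P(0)\otimes\ker R'$, contrary to Lemma \ref{nondeg}(b). We may therefore put $s=0$ in \eqref{key} and project to $\theta(\pi)\otimes\pi$, where $T_0$ has a non-zero component.
\end{proof}

\subsection{Matching characters of component groups}
\begin{proposition}\label{LIR}
Property (7) holds, when the labels on $\Pi_\phi$ and $\Pi_{\phi_0}$ are defined by \eqref{defJ} with one datum which is good for $\phi$.
\end{proposition}
\begin{proof}
Combine Proposition \ref{constituents} with Mok's LIR for $V$. In view of \eqref{Sphi} and the equality $z_{\theta(\phi)}=z_{\theta(\phi_0)}$, the constituents of $I_Q(0)$ are the $\pi\in\Pi_\phi$ with $j(\pi)|_{\calS_{\phi_0}}=j(\pi_0)$. By Mok's LIR for $W_n^+$, the representation $\pi_\phi$ occurs in $\Ind_Q(\tau\boxtimes\pi_{\phi_0})$, so $j(\pi_\phi)|_{\calS_{\phi_0}}=j(\pi_{\phi_0})$. Dividing, we see that the condition on $\pi$ is $\calJ_\scrW(\pi)|_{\calS_{\phi_0}}=\calJ_\scrW(\pi_0)$.

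Let $\phi_\tau$ be conjugate self-dual. Mok's LIR also says that $R(w,\tau\boxtimes\pi_{\phi_0})$ acts on $\pi_\phi$ by $1$. Divide the formula of Proposition \ref{action} for $\pi$ by the formula for $\pi_\phi$. The constant $C$ cancels, and
\[
R(w,\tau\boxtimes\pi_0)|_\pi=\epsilon^k\,\frac{R(w,\tau'\boxtimes\theta(\pi_0))|_{\theta(\pi)}}{R(w,\tau'\boxtimes\theta(\pi_{\phi_0}))|_{\theta(\pi_\phi)}}.
\]
If $\phi_\tau$ has sign $(-1)^{n-1}$, then $\phi_{\tau'}$ has sign $(-1)^{m-1}$. In this case Mok's LIR for $V$ shows that the fraction is $j(\pi)(a_\tau)/j(\pi_\phi)(a_\tau)=\calJ_\scrW(\pi)(a_\tau)$. Otherwise the numerator and denominator are both $1$.
\end{proof}

\section{Completion of the proof}

\subsection{Comparison with Mok's correspondence}
\begin{corollary}\label{canon}
The bijection $\calJ_\scrW$ depends only on $\scrW$, and it agrees with $\calJ^+$ on $\Pi_\phi^+$. Properties (1), (5), (6) and (7) hold for tempered representations.
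\end{corollary}
\begin{proof}
Let $\pi\in\Pi_\phi$ be a representation of $U(W_n^\epsilon)$, and let $\phi_\tau\subset\phi$ be conjugate self-dual of sign $(-1)^{n-1}$. The parameter $\phi_\tau\oplus\phi\oplus\phi_\tau$ has the same component group and the same good data as $\phi$. By Proposition \ref{LIR}, $\Ind(\tau\boxtimes\pi)$ is irreducible and
\[
\calJ_\scrW(\pi)(a_\tau)=\epsilon^k\,R(w,\tau\boxtimes\pi).
\]
The right side involves none of the choices in the definition of $j$, and $\pi_\phi$ depends only on $\scrW$. This proves the first assertion, and with it (7). For $\epsilon=+$ the right side is $\calJ^+(\pi)(a_\tau)$ by Theorem \ref{mok}. This proves the second assertion and (6).

The members of $\Pi_\phi^+$ account for all characters trivial on $z_\phi$, and $\calJ_\scrW$ is bijective. Hence (5) holds.

Finally, a tempered $\pi$ fails to be square-integrable exactly when it occurs in some $\Ind(\tau\boxtimes\pi_0)$ with $\pi_0$ tempered \cite[Proposition III.4.1]{Wa2}. By (7), this happens exactly when $\phi$ has the form $\phi_\tau\oplus\phi_0\oplus(\phi_\tau^c)^\vee$, that is, when $\phi$ is not square-integrable.
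\end{proof}

\subsection{Twists and contragredients}
\begin{proposition}
Properties (9) and (10) hold for tempered representations.
\end{proposition}
\begin{proof}
Take a good datum for $\phi$ and let $\pi\in\Pi_\phi$. Write $\pi\chi=\pi\otimes(\chi\circ\det)$. By (W1), $\pi\chi$ corresponds to $\theta(\pi)$ for the datum $(\psi',\chi_V\wt\chi,\chi_W)$. Proposition \ref{param} gives $\calL(\pi\chi)=\phi\wt\chi$, for which the new datum is good. By \eqref{defJ},
\[
\calJ_\scrW(\pi\chi)\,\calJ_\scrW(\pi_\phi\chi)^{-1}=\calJ_\scrW(\pi).
\]
Since $\calJ_\scrW(\pi_\phi\chi)=1$ by Theorem \ref{mok}, we get (9).

Tempered representations are unitary. So by (W2), $\pi^\vee$ corresponds to $\theta(\pi)^\vee$ for the datum $(\psi'^{-1},\chi_V^{-1},\chi_W^{-1})$. By Theorem \ref{mok}, $\theta(\pi)^\vee$ has parameter $\theta(\phi)^\vee$, and its label is that of $\theta(\pi)$ times a character independent of $\pi$. Hence $\calL(\pi^\vee)=\phi^\vee$, the new datum is good for $\phi^\vee$, and
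\[
\calJ_\scrW(\pi^\vee)\,\calJ_\scrW(\pi_\phi^\vee)^{-1}=\calJ_\scrW(\pi).
\]
Since $\calJ_\scrW(\pi_\phi^\vee)=\nu$ by Theorem \ref{mok}, we get (10).
\end{proof}

\subsection{From tempered to non-tempered}\label{sec.nontemp}
Every $\phi\in\Phi(n)$ decomposes uniquely as in (8), and we take (8) as the definition of $\pi(\phi,\eta)$. By the Langlands classification, this is a bijection from the set of pairs $(\phi,\eta)$ onto $\Irr U(W_n^+)\sqcup\Irr U(W_n^-)$, and (2) holds.

Property (1) follows from the tempered case, and so does (5), because $z_\phi=z_{\phi_0}$. Properties (3) and (4) follow from Proposition \ref{param} and multiplicativity (Section \ref{sec.factors}).

If $\pi$ has Langlands data $(\tau_i,s_i,\pi_0)$, then $\pi\chi$ has data $(\tau_i\wt\chi,s_i,\pi_0\chi)$. By the involution of \cite[Chapter 4, II.1]{MVW}, $\pi^\vee$ has data $(\tau_i^c,s_i,\pi_0^\vee)$. So (9) and (10) also reduce to the tempered case.

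Finally, the correspondence is canonical. On tempered representations, (2) and (4) determine $\calL$, and (7) determines $\calJ_\scrW$ as in Corollary \ref{canon}. Property (8) then determines both maps in general. This completes the proof of Theorem \ref{main}.\qed

\end{document}
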